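\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dlog}{Derlog}
\DeclareMathOperator{\Lift}{Lift}

\title[Free Divisors and Hypersurface Complements]
{Free Divisors and the Topology of Hypersurface Complements:
Universality up to Aspherical Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the complement of any proper complex analytic germ, after
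multiplication by a suitable $K(\pi,1)$, is homotopy equivalent to the
complement of a free divisor, and likewise to the Milnor fiber of a free
divisor. For the complement of an affine hypersurface, the free divisor can be
chosen homogeneous and the equivalences are isomorphisms of varieties. Thus
freeness places no restriction on the higher homotopy groups of a hypersurface
complement, nor on the homotopy type of its universal cover. The free divisors
are obtained from towers of curves by an affine modification which preserves
freeness.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine, up to aspherical factors, which homotopy types occur
as complements of free divisors. The first examples of free divisors in the
sense of Saito \cite{Sa} included Coxeter arrangements and the discriminants of
simple singularities, whose complements are $K(\pi,1)$'s by Brieskorn \cite{Br}
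and Deligne \cite{De}. It was natural to expect that freeness is responsible for
this, and Saito conjectured so for arrangements. Damon and Pike \cite{DP1} used
representations of solvable groups to enlarge the varieties of singular matrices
to towers of free divisors. For those which come from solvable algebraic groups,
they proved in \cite{DP3} that the complements and the Milnor fibers are again
$K(\pi,1)$'s, and they asked when a free divisor has an aspherical complement.

It does not always have one. Counterexamples include Kn\"orrer's discriminant of
a complete intersection \cite{Kn}, the free arrangements of Edelman--Reiner
\cite{ER} and of \cite{Re}, the linear free divisors of nonabelian reductive
groups such as those of Buchweitz--Mond \cite{BM}, and the free curves of
Dimca--Sticlaru \cite{DS}. These are special families, and they leave open
whether freeness imposes some weaker condition on the higher homotopy of the
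complement.

We show that it imposes none. For a germ $\cV,0\subset\C^n,0$, let $\cU_0(\cV)$
denote its complement in a small ball. Our main result,
Theorem~\ref{MainLocal}, associates to \emph{every} proper analytic germ $\cV$ a
free divisor $\cE$, with Milnor fiber $\cM_0(\cE)$, such that
\[
\cU_0(\cE)\simeq \cU_0(\cV)\times K(\Gamma,1)
\qquad\text{and}\qquad
\cM_0(\cE)\simeq \cU_0(\cV)\times K(\Gamma',1),
\]
where $\Gamma$ and $\Gamma'$ are poly-free groups. Theorem~\ref{MainGlobal} is
the global counterpart: for the complement of any affine hypersurface, $\cE$ can
be taken homogeneous and both equivalences are isomorphisms of algebraic
varieties.

The construction has two parts. First, in \S\S\,\ref{S:Pencils}
and~\ref{S:Towers}, we enlarge a given homogeneous hypersurface to a free divisor
$F=0$ with aspherical complement. This follows the plan of \cite{DP1}, with
fibrations by curves, as in Artin's good neighborhoods \cite{Ar}, taking the
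place of a solvable group. The enlargement destroys the higher homotopy of the
complement. The second part, in \S\,\ref{S:Modif}, restores it. For a suitable
monomial map $\varphi$, we show in Theorem~\ref{ModThm} that
\[
F\bigl(\varphi(x)+f(x)\,y\bigr)=0
\]
is again a free divisor, although $f=0$ need not be, and that its complement is
the product of the complements of $f=0$ and $F=0$. Both parts use the lifting
theorem of Buchweitz--Pike \cite{BP}, which we recall in \S\,\ref{S:Prelim}. The
main theorems are proved in \S\,\ref{S:Univ}.

In \S\,\ref{S:Conseq} we draw some consequences. For example, any finite bouquet
of $k$-spheres, $k\ge2$, is up to homotopy the universal cover of the complement
of a free divisor, and every finite complex has a suspension which is a homotopy
retract of such a complement.

\section{Preliminaries on Free Divisors and Local Complements}
\label{S:Prelim}

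\subsection*{Free Divisors}
Let $\theta_n$ be the module of polynomial vector fields on $\C^n$. For a
nonzero polynomial $f$ we write $V(f)$ for its zero set,
$\cU(f)=\C^n\setminus V(f)$, and
\[
\dlog(f)=\{\xi\in\theta_n:\ \xi(f)\in(f)\}.
\]
By the Leibniz rule, $\dlog(f)$ is the intersection of the modules $\dlog(p)$
for the irreducible factors $p$ of $f$. Hence
\begin{equation}\label{Eqn.incl}
V(f)\subset V(g)\quad\Longrightarrow\quad \dlog(g)\subset\dlog(f).
\end{equation}
We call a nonconstant polynomial $f$ \emph{free} if it is reduced and $\dlog(f)$
is a free module. By flatness, every germ of $V(f)$ is then a free divisor in
the analytic sense. Saito's criterion \cite{Sa} says that, for reduced $f$, $n$
elements of $\dlog(f)$ form a basis if and only if their coefficient determinant
is $cf$ with $c\in\C^*$.

\subsection*{Lifting Free Divisors}
Let $\psi:\C^N\to\C^m$ be a polynomial map. A vector field $\xi\in\theta_N$ is a
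\emph{lift} of $\eta\in\theta_m$ if $d\psi(\xi)=\eta\circ\psi$. The fields which
have a lift form a submodule $\Lift(\psi)\subset\theta_m$. The following is a
polynomial form of a theorem of Buchweitz--Pike \cite[\S 3]{BP}. We include the
short proof.

\begin{Proposition}\label{LiftProp}
Suppose that $\psi$ is a submersion off a subvariety of codimension $\ge2$ and
that $\ker(d\psi)\subset\theta_N$ is a free module. If $E$ is a free polynomial
on $\C^m$ with $\dlog(E)\subset\Lift(\psi)$, then $E\circ\psi$ is free.
\end{Proposition}

\begin{proof}
As $\psi$ is a submersion in codimension one, $E\circ\psi$ is nonconstant and
reduced. Let $\eta_1,\dots,\eta_m$ be a basis of $\dlog(E)$ with determinant
$E$, and let $\xi_j$ be a lift of $\eta_j$. By the chain rule, $\ker(d\psi)$ and
the $\xi_j$ lie in $\dlog(E\circ\psi)$.

Let $\xi\in\dlog(E\circ\psi)$. By Cramer's rule,
$d\psi(\xi)=\sum c_j\,\eta_j\circ\psi$ with $c_j=D_j/(E\circ\psi)$. Here $D_j$
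is the determinant of the columns $\eta_i\circ\psi$, with the $j$-th replaced by
$d\psi(\xi)$. At a smooth point $p$ of $V(E\circ\psi)$, the covector
$dE(\psi(p))$ is nonzero and annihilates all of these columns, so $D_j(p)=0$.
Hence each $c_j$ is a polynomial, and $\xi-\sum c_j\xi_j\in\ker(d\psi)$. Since
the $\eta_j\circ\psi$ are independent, the $\xi_j$ together with a basis of
$\ker(d\psi)$ form a basis of $\dlog(E\circ\psi)$.
\end{proof}

\subsection*{Local Complements and Milnor Fibers}
For a proper analytic germ $\cV,0\subset\C^n,0$, the \emph{local complement} is
$\cU_0(\cV)=B_\eps\setminus\cV$, for $B_\eps$ a small open ball about $0$. By
the conic structure theorem, the inclusions between these sets for small radii
are homotopy equivalences.

We shall use the following standard fact: if, in a chain of three maps, both
composites of two consecutive maps are homotopy equivalences, then so are all
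three maps. Applied to nested neighborhoods, it shows that the homotopy type of
$\cU_0(\cV)$ is unchanged by a germ of a homeomorphism of $\C^n,0$. It also
gives the next lemma.

\begin{Lemma}\label{TubeLem}
Let $H(x,v)\not\equiv0$ be holomorphic for $x$ near $0\in\C^n$ and
$v\in\C^k$, and homogeneous of positive degree in $v$. Put
$W_\eps=\{(x,v):|x|<\eps,\ H(x,v)\neq0\}$. Suppose that
$W_{\eps'}\subset W_\eps$ is a homotopy equivalence for all small $\eps'<\eps$.
Then so is the inclusion $B_\eps\setminus V(H)\subset W_\eps$ for small $\eps$.
\end{Lemma}

\begin{proof}
Let $P_\eps=W_\eps\cap\{|v|<\eps\}$ and $U_\eps=B_\eps\setminus V(H)$. Scaling
$v$ shows that $P_\eps\subset W_\eps$ is a homotopy equivalence. Now apply the
preceding fact to
$P_{\eps/2}\subset U_\eps\subset P_\eps\subset U_{2\eps}$.
\end{proof}

If $\cE$ is a hypersurface germ with reduced equation $G$, then by Milnor's
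fibration theorem \cite{Mi} its Milnor fiber $\cM_0(\cE)$ is the homotopy fiber
of $G:\cU_0(\cE)\to\C^*$. If $G$ is homogeneous, then $G:\cU(G)\to\C^*$ is a
fiber bundle with connected fiber $\cM(G)=G^{-1}(1)$. In this case
$\cU(G)\simeq\cU_0(\cE)$ and $\cM(G)\simeq\cM_0(\cE)$.

\section{Pencils and Submodules of Vector Fields}
\label{S:Pencils}

Proposition~\ref{LiftProp} requires that every logarithmic vector field lift.
For the maps which we use, this will at first hold only off a subvariety of
codimension two. We remove the remaining obstruction by adjoining many members of
several pencils through this subvariety. Pencils were used to construct free
plane curves by Vall\`es \cite{Va}, and the divisibility which they produce is
the classical one from Darboux's theory of invariant hypersurfaces.

Let $R=\C[z_1,\dots,z_m]$ with $m\ge2$, and let $e=\sum z_i\,\partial/\partial
z_i$ be the Euler vector field.

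\begin{Proposition}\label{PencilProp}
Let $L\subset\theta_m$ be a submodule containing $e$. Let $\Delta,a,b\in R$ be
nonzero and homogeneous, with $a$ and $b$ nonconstant and relatively prime. If
$(a,b)\cdot\dlog(\Delta)\subset L$, then there is a nonzero homogeneous $h\in R$
with $\dlog(\Delta h)\subset L$.
\end{Proposition}

\begin{proof}
Replacing $a$ and $b$ by powers, we may assume that they have the same degree.
Put $I=(a,b)$ and $N=\dlog(\Delta)$. Choose pairwise nonproportional linear
forms $\ell_0,\dots,\ell_m$, none dividing $ab$, with $\ell_1,\dots,\ell_m$
independent. Then $a_0=a\ell_0$ is relatively prime to each $b_j=b\ell_j$,
$1\le j\le m$. Define an $R$-linear map $\omega:\theta_m\to R^m$ by
\[
\omega_j(\eta)=a_0\,\eta(b_j)-b_j\,\eta(a_0),\qquad j=1,\dots,m .
\]
If $\omega(\eta)=0$, then $\eta$ annihilates every $b_j/a_0$, and so every
$\ell_i/\ell_j$ with $i,j\ge1$. Thus $\ell_j\eta(\ell_i)=\ell_i\eta(\ell_j)$. As
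$m\ge2$, there is a $c\in R$ with $\eta(\ell_i)=c\,\ell_i$ for all $i\ge 1$.
Hence $\ker(\omega)\subset Re$.

By the Artin--Rees lemma there is a $k\ge1$ such that
\begin{equation}\label{Eqn.AR}
I^kR^m\cap\omega(N)\subset I\,\omega(N)=\omega(IN).
\end{equation}
We take
\[
h=\prod_{j=1}^m\prod_{s=1}^k\,(b_j-s\,a_0).
\]
Let $\eta\in\dlog(\Delta h)$. By \eqref{Eqn.incl}, $\eta\in N$, and
$\eta(p)\in(p)$ for each factor $p=b_j-sa_0$. Therefore $p$ divides
$a_0\eta(p)-p\,\eta(a_0)=\omega_j(\eta)$. For fixed $j$, the $k$ factors $p$ are
pairwise relatively prime and belong to $I$, so $\omega_j(\eta)\in I^k$. By
\eqref{Eqn.AR}, $\omega(\eta)=\omega(\eta')$ for some $\eta'\in IN\subset L$.
Then $\eta-\eta'\in Re\subset L$, so $\eta\in L$.
\end{proof}

\section{Towers of Curves and Aspherical Free Divisors}
\label{S:Towers}

We next construct the free divisors which will supply the aspherical factors.

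\begin{Definition}
A point is a \emph{tower of curves}. Inductively, a smooth connected variety is
a tower of curves if it has a morphism onto a tower of curves which is a
topological fiber bundle whose fibers are smooth affine curves. The fibers need
not be connected.
\end{Definition}

A connected smooth affine curve is aspherical and has free fundamental group. By
the homotopy exact sequence, a tower of curves is therefore a $K(\Gamma,1)$ with
$\Gamma$ \emph{poly-free}, that is, $\Gamma$ has a finite subnormal series with
free quotients. Subgroups of poly-free groups are poly-free.

\begin{Thm}\label{TowerThm}
For every nonzero homogeneous polynomial $f$ on $\C^n$ there is a homogeneous
free polynomial $F$ on $\C^n$ such that $V(f)\subset V(F)$ and $\cU(F)$ is a
tower of curves. In particular, $\cU(F)$ and $\cM(F)$ are aspherical, with
poly-free fundamental groups.
\end{Thm}

The proof is by induction on $n$. A linear projection is not suitable for the
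inductive step. The singularities of $V(f)$ may have moduli in codimension two,
and these prevent the vector fields tangent to the discriminant from lifting. We
use instead a map which contracts the whole singular set of $V(f)$ to the origin.

\begin{Lemma}\label{ProjLem}
Let $n\ge3$, and let $f$ be reduced and homogeneous of degree $d\ge2$. There are
forms $g_2,\dots,g_{n-1}$ of degree $d$ such that
$\pi=(f,g_2,\dots,g_{n-1}):\C^n\to\C^{n-1}$ has the following properties:
\begin{itemize}
\item[i)] $\pi$ is a submersion off a subvariety of codimension $\ge2$, and
$\ker(d\pi)$ is free;
\item[ii)] there are a nonzero form $\Delta$ and relatively prime nonconstant
forms $a,b$ on $\C^{n-1}$ with $(a,b)\cdot\dlog(\Delta)\subset\Lift(\pi)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the zero set of $df$. By Euler's relation it is the singular set
of $V(f)$, so it has codimension $\ge2$. Put $X=\C^n\setminus\Sigma$, and let
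$W$ be the vector space spanned by the forms $x_i\,\partial f/\partial x_j$.
These have degree $d$ and vanish on $\Sigma$.

For $x\in X$, the map $W\to T_x^*X$, $g\mapsto d_xg$, is surjective. To see
this, choose a partial derivative $q$ of $f$ with $q(x)\ne0$. If $\ell$ is a
linear form with $d_x(\ell q)=0$, then Euler's relation gives $\ell(x)=0$. Hence
$q(x)\,d\ell=0$ and $\ell=0$. So the covectors $d_x(\ell q)$ already fill
$T^*_xX$.

Let $Q=T^*X/\C\, df$, a vector bundle of rank $n-1$ on $X$. A choice of
$g=(g_2,\dots,g_{n-1})\in W^{n-2}$ gives a section $dg$ of
$\operatorname{Hom}(\C^{n-2},Q)$. By the preceding paragraph, the map
$(x,g)\mapsto d_xg$ is a submersion from $X\times W^{n-2}$ to the total space of
this bundle. By Sard's theorem we may choose $g$ so that $dg$ is transverse to
every rank stratum. Among $(n-1)\times(n-2)$ matrices, those of corank $r$ form
a smooth stratum of codimension $r(r+1)$. Hence the set $C\subset X$ on which
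$d\pi$ has rank $n-2$ is empty or smooth of pure dimension $n-2$, and the set
$C'\subset X$ on which it has smaller rank has dimension $\le n-6$.

The critical set of $\pi$ is $\Sigma\cup C\cup C'$, and it has codimension
$\ge2$. The module $\ker(d\pi)$ is reflexive of rank one over a factorial ring,
so it is free. This proves i).

For ii), let $T$ be the cokernel of the Jacobian matrix of $\pi$. A field
$\eta\in\theta_{n-1}$ lifts exactly when the class $[\eta\circ\pi]\in T$ is
zero. Near a point of $C$, row and column operations reduce the Jacobian matrix
to the direct sum of $I_{n-2}$ and a row $(u_1\ u_2)$. The ideal $(u_1,u_2)$ is
the ideal of maximal minors of $dg$, and by transversality this is the reduced
ideal of $C$. Thus, on $X\setminus C'$, the sheaf defined by $T$ is a line
bundle on the smooth variety $C$.

The set $C'$ and the components of $C$ are stable under $\C^*$. Since
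$\dim \pi(C)\le n-2$, there is a nonzero form $\Delta$ vanishing on $\pi(C)$.
Call a component of $C$ \emph{large} if its image has dimension $n-2$. Let $Z$
be the closure of the union of $\{0\}$, of $\pi(C')$, and of the images of the
components which are not large. Then $Z$ is a cone of dimension $\le n-3$, so it
has codimension $\ge2$ in $\C^{n-1}$. It contains $\pi(\Sigma)=\{0\}$.

Let $\eta\in\dlog(\Delta)$, and let $C_1$ be a large component. The closure of
$\pi(C_1)$ is an irreducible component $Y$ of $V(\Delta)$. At a general point
$c\in C_1$, generic smoothness gives $d\pi(T_cC_1)=T_{\pi(c)}Y$, and this space
contains $\eta(\pi(c))$. So $[\eta\circ\pi]$, viewed as a section of a line
bundle on $C_1$, vanishes at the general point, and hence identically. It
follows that $[\eta\circ\pi]$ is supported in $\pi^{-1}(Z)$.

Finally, choose relatively prime forms $a,b$ vanishing on $Z$. By the
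Nullstellensatz, powers of $a\circ\pi$ and $b\circ\pi$ annihilate the classes
$[\eta\circ\pi]$ of a finite set of generators $\eta$ of $\dlog(\Delta)$.
Replacing $a$ and $b$ by these powers gives ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TowerThm}]
For $n=1$ take $F=x_1$. For $n=2$ take the reduced equation $F$ of $V(x_1f)$.
Then $\dlog(F)$ is a graded reflexive module in two variables, so it is free.
Also, $\cU(F)$ is the product of $\C^*$ and the complement of a finite set in
$\C$.

Let $n\ge3$. Enlarging $V(f)$, we may assume that $f$ is reduced of degree
$d\ge2$. Choose $\pi$ and $\Delta$ as in Lemma~\ref{ProjLem}. The Euler field
lifts because $\pi$ is homogeneous. Proposition~\ref{PencilProp} then gives a
nonzero form $h$ with $\dlog(\Delta h)\subset\Lift(\pi)$.

By Verdier's theorem \cite[Cor.~5.1]{Ve}, the dominant morphism $\pi$ is a
topological fiber bundle over some nonempty Zariski open set $\Omega$. We may
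assume that $\Omega$ consists of regular values. Since
$\pi(\lambda x)=\lambda^d\pi(x)$, we may replace $\Omega$ by $\C^*\cdot\Omega$.
There is then a nonzero form $p$ vanishing on $\C^{n-1}\setminus\Omega$.

By induction there is a homogeneous free polynomial $E$ on $\C^{n-1}$ such that
$V(z_1\Delta hp)\subset V(E)$ and $\cU(E)$ is a tower of curves. By
\eqref{Eqn.incl}, $\dlog(E)\subset\Lift(\pi)$. Hence $F=E\circ\pi$ is free by
Proposition~\ref{LiftProp}. It is homogeneous, and it is divisible by
$z_1\circ\pi=f$. As $\cU(E)\subset\Omega$, the map $\pi:\cU(F)\to\cU(E)$ makes
$\cU(F)$ a tower of curves. The statement about $\cM(F)$ follows from the
homotopy exact sequence of $F:\cU(F)\to\C^*$.
\end{proof}

\section{Modifications of Free Divisors}
\label{S:Modif}

We now give the operation which multiplies the complement of a free divisor by
the complement of a hypersurface that need not be free.

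\begin{Thm}[Modification Property]\label{ModThm}
Let $f$ be a nonconstant reduced polynomial on $\C^m$, let $F$ be a free
polynomial on $\C^m$, and let $\varphi:\C^m\to\C^m$ be a polynomial map. Suppose
that:
\begin{itemize}
\item[i)] $\det(d\varphi)$ is relatively prime to $f$;
\item[ii)] $f$ divides $F\circ\varphi$;
\item[iii)] $\dlog(F)\subset\Lift(\varphi)$.
\end{itemize}
Put $\psi(x,y)=\varphi(x)+f(x)\,y$ for $(x,y)\in\C^m\times\C^m$. Then
$G=F\circ\psi$ is a free polynomial on $\C^{2m}$. Moreover,
$(x,y)\mapsto(x,\psi(x,y))$ is an isomorphism
\begin{equation}\label{Eqn.prod}
\cU(G)\ \cong\ \cU(f)\times\cU(F),
\end{equation}
under which $G$ becomes the function $F$ on the second factor.
\end{Thm}

Condition iii) will always be obtained from the following observation.

\begin{Lemma}\label{MonLem}
Let $\varphi_i=\prod_jx_j^{a_{ij}}$, where the $a_{ij}$ are nonnegative integers
and $\det(a_{ij})\neq0$. If $z_1\cdots z_m$ divides $F$, then
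$\dlog(F)\subset\Lift(\varphi)$.
\end{Lemma}

\begin{proof}
The field $x_j\,\partial/\partial x_j$ is a lift of
$\sum_ia_{ij}z_i\,\partial/\partial z_i$. So every
$z_i\,\partial/\partial z_i$ lifts. These fields generate
$\dlog(z_1\cdots z_m)$, which contains $\dlog(F)$.
\end{proof}

The smallest matrix singularity already shows the effect of the theorem.

\begin{Example}\label{Ex.sym}
Let $f=x_1x_3-x_2^2$ be the determinant of the generic $2\times2$ symmetric
matrix. It is not free. Put $q=z_1z_3-z_2^2$ and $F=z_1z_2z_3\,q$. The Euler
field, $z_1\partial_1-z_3\partial_3$ and $z_1q\,\partial_1$ are logarithmic for
$F$. Their coefficient matrix
\[
\begin{pmatrix} z_1& z_1& z_1q\\ z_2&0&0\\ z_3&-z_3&0\end{pmatrix}
\]
has determinant $-F$, so $F$ is free. The functions $z_1$, $z_2$ and
$z_1z_3/z_2^2$ identify $\cU(F)$ with $(\C^*)^2\times(\C\setminus\{0,1\})$. The
map $\varphi=(x_1^3,x_2^3,x_3^3)$ satisfies i)--iii). Hence
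\[
G=F(x_1^3+fy_1,\ x_2^3+fy_2,\ x_3^3+fy_3)
\]
defines a homogeneous free divisor of degree $15$ in $\C^6$. The universal cover
of its complement is homotopy equivalent to $\cM(f)\simeq S^2$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{ModThm}]
We verify the hypotheses of Proposition~\ref{LiftProp} for $\psi$. Write a
vector field on $\C^{2m}$ as a pair of columns $(\xi,\zeta)$, corresponding to
$x$ and $y$. Then
\begin{equation}\label{Eqn.dpsi}
d\psi(\xi,\zeta)=A\xi+f\zeta,\qquad
A=\Bigl(\frac{\partial\varphi_i}{\partial x_j}
+y_i\frac{\partial f}{\partial x_j}\Bigr).
\end{equation}
Setting $y=0$ turns $\det A$ into $\det(d\varphi)$, and the factors of $f$ do not
involve $y$. So by i), $\det A$ is relatively prime to $f$. The critical set of
$\psi$ lies in $\{f=\det A=0\}$, and thus has codimension $\ge2$.

If $A\xi+f\zeta=0$, multiplication by the adjugate of $A$ shows that $f$ divides
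$(\det A)\,\xi$. Hence $\xi=f\xi'$ and $\zeta=-A\xi'$. Therefore $\ker(d\psi)$
is free, with basis the columns of
$\left(\begin{smallmatrix} fI\\ -A\end{smallmatrix}\right)$.

Next let $\eta\in\dlog(F)$. By iii) there is a $\xi\in\theta_m$ with
$d\varphi(\xi)=\eta\circ\varphi$. By i), $\varphi$ is dominant, so
$F\circ\varphi\ne0$, and by the chain rule $\xi\in\dlog(F\circ\varphi)$. By ii)
and \eqref{Eqn.incl}, $\xi(f)=cf$ for a polynomial $c$. Since
$\psi\equiv\varphi$ modulo $f$, we may also write
$\eta\circ\psi=\eta\circ\varphi+fw$ for a polynomial column $w$. Then
\eqref{Eqn.dpsi} gives
\[
d\psi(\xi,\,w-cy)=\eta\circ\varphi+cf\,y+f\,(w-cy)=\eta\circ\psi .
\]
Thus $\dlog(F)\subset\Lift(\psi)$, and $G$ is free.

Finally, $G\equiv F\circ\varphi\equiv0$ modulo $f$, so $f$ does not vanish on
$\cU(G)$. Hence the map \eqref{Eqn.prod} is well defined. Its inverse is
$(x,z)\mapsto\bigl(x,(z-\varphi(x))/f(x)\bigr)$.
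\end{proof}

\begin{Remark}
The map $(x,y)\mapsto(x,\psi(x,y))$ is an affine modification in the sense of
Kaliman--Zaidenberg \cite{KZ}. If $f=F$ and $\varphi$ is the identity, the part
of $G$ which is linear in $y$ is $F\cdot\sum y_i\,\partial F/\partial x_i$. This
is the polynomial studied by Buchweitz--Conca \cite{BC}, whose construction is
generalized in \cite{BP}. What matters for us is that, in
Theorem~\ref{ModThm}, the factor $\cU(f)$ omits only those components of
$V(F\circ\varphi)$ which we choose.
\end{Remark}

\section{Universality of Complements and Milnor Fibers}
\label{S:Univ}

We combine the last two sections, using two different monomial maps.

\subsection*{Analytic Germs}
For germs we take $\varphi$ to be a chart of the blowing up of the origin.

\begin{Thm}\label{MainLocal}
Let $\cV,0\subset\C^n,0$ be any proper analytic germ. There are a germ of a free
divisor $\cE,0\subset\C^N,0$ and smooth aspherical affine varieties $B$ and
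$B'$, with poly-free fundamental groups, such that
\[
\cU_0(\cE)\simeq\cU_0(\cV)\times B
\qquad\text{and}\qquad
\cM_0(\cE)\simeq\cU_0(\cV)\times B'.
\]
If $\cV$ is a hypersurface, we may take $N=2n+2$.
\end{Thm}

\begin{proof}
Suppose first that $\cV$ is a hypersurface. By Mostowski's theorem \cite{Mo},
every analytic germ in $\C^n,0$ is carried to an algebraic germ by a germ of a
homeomorphism of $\C^n,0$. We may therefore assume that $\cV=V(f)$ for a reduced
polynomial $f$, of degree $d$ say. Let $\tilde f(z_0,\dots,z_n)$ be its
homogenization. Let $F$ be the free polynomial on $\C^{n+1}$ which
Theorem~\ref{TowerThm} provides for $z_0z_1\cdots z_n\tilde f$.

We regard $f$ as a polynomial in $(t,x)\in\C\times\C^n$, and put
$\varphi(t,x)=(t,tx)$. Then $\det(d\varphi)=t^n$ is relatively prime to $f$.
Since $\tilde f\circ\varphi=t^df$, the polynomial $F\circ\varphi$ vanishes on
$V(f)$, so it is divisible by $f$. By Lemma~\ref{MonLem} and
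Theorem~\ref{ModThm},
\[
G(x;t,y)=F\bigl(t\cdot(1,x)+f(x)\,y\bigr),\qquad y\in\C^{n+1},
\]
is a free polynomial on $\C^{2n+2}$. Let $\cE$ be the germ of $V(G)$ at $0$.

As $F$ is homogeneous, $G$ is homogeneous in $v=(t,y)$. The isomorphism
\eqref{Eqn.prod} preserves $x$, so it restricts to an isomorphism
\[
W_\eps=\{|x|<\eps,\ G\ne0\}\ \cong\ \C\times(B_\eps\setminus\cV)\times\cU(F).
\]
These isomorphisms are compatible with the inclusions for different $\eps$.
Hence Lemma~\ref{TubeLem} applies, and gives a homotopy equivalence
$\cU_0(\cE)\to\cU_0(\cV)\times\cU(F)$ whose composite with $F$ is $G$. Taking
homotopy fibers of the maps to $\C^*$, we obtain
$\cM_0(\cE)\simeq\cU_0(\cV)\times\cM(F)$. So we may take $B=\cU(F)$ and
$B'=\cM(F)$.

In general, let $\cV$ be defined by $h=(h_1,\dots,h_k)$, and put
$H(x,u)=\sum u_ih_i(x)$. Scaling $u$ gives
\[
\{|x|<\eps,\ H\ne0\}\ \cong\ \C^*\times\{|x|<\eps,\ H=1\}.
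\]
The last factor projects onto $B_\eps\setminus\cV$ with convex fibers, and the
projection has the continuous section $u=\bar h/|h|^2$. So it is a homotopy
equivalence. By Lemma~\ref{TubeLem},
$\cU_0(V(H))\simeq\cU_0(\cV)\times\C^*$. We apply the first case to $V(H)$ and
absorb the factor $\C^*$ into $B$ and $B'$.
\end{proof}

\subsection*{Affine Hypersurfaces}
For an affine hypersurface we can obtain a homogeneous free divisor, by taking
$\varphi$ to be a power map.

\begin{Thm}\label{MainGlobal}
Let $f$ be a nonconstant polynomial on $\C^n$. There are a homogeneous free
polynomial $G$ on $\C^{2n+2}$ and smooth aspherical affine varieties $B$ and
$B'$, with poly-free fundamental groups, such that
\[
\cU(G)\cong\cU(f)\times B\qquad\text{and}\qquad \cM(G)\cong\cU(f)\times B'
\]
as algebraic varieties. If $f$ is homogeneous, there is such a $G$ on $\C^{2n}$.
\end{Thm}

\begin{proof}
Let $f$ be homogeneous. We may assume that it is reduced, of degree $d$. After a
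linear change of coordinates, no $x_i$ divides $f$. The finite map
$\varphi(x)=(x_1^{d+1},\dots,x_n^{d+1})$ then has Jacobian determinant
relatively prime to $f$, and $\varphi(V(f))$ is a homogeneous hypersurface.
Choose $F$ by Theorem~\ref{TowerThm} so that $V(F)$ contains $\varphi(V(f))$ and
the coordinate hyperplanes. By Lemma~\ref{MonLem}, Theorem~\ref{ModThm} applies.
The components of $\psi=\varphi+fy$ are forms of degree $d+1$, so $G=F\circ\psi$
is homogeneous. By \eqref{Eqn.prod} we may take $B=\cU(F)$ and $B'=\cM(F)$.

For arbitrary $f$, with homogenization $\tilde f$, we apply this to
$x_0\tilde f$, whose complement is isomorphic to $\cU(f)\times\C^*$.
\end{proof}

\section{Consequences for the Topology of Free Divisors}
\label{S:Conseq}

An aspherical factor does not change the homotopy type of the universal cover.
Theorem~\ref{MainLocal} therefore gives the following.

\begin{Corollary}\label{Cor.cover}
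For every proper analytic germ $\cV$ there is a free divisor $\cE$ such that
$\cU_0(\cE)$, $\cM_0(\cE)$ and $\cU_0(\cV)$ have homotopy equivalent universal
covers. In particular they have the same groups $\pi_k$ for all $k\ge2$. The
fundamental groups of $\cU_0(\cE)$ and $\cM_0(\cE)$ are direct products of
$\pi_1(\cU_0(\cV))$ with poly-free groups.
\end{Corollary}

\begin{Example}
Let $k\ge2$ and $\mu\ge1$, and let $\cV$ be defined by
$x_0^{\mu+1}+x_1^2+\dots+x_k^2$. The universal cover of $\cU_0(\cV)$ is homotopy
equivalent to the Milnor fiber, which is a bouquet of $\mu$ spheres $S^k$. So
the first nonzero higher homotopy group of the complement of a free divisor can
occur in any degree and have any positive rank.
\end{Example}

\begin{Example}
Theorem~\ref{MainLocal} applies to every matrix singularity in the sense of
\cite{DP1}, \cite{DP2}, whatever the type and size of the matrices. For the
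varieties of singular symmetric, general and skew-symmetric matrices themselves,
Theorem~\ref{MainGlobal} gives homogeneous free divisors whose complements are
the products of aspherical varieties with $\mathrm{GL}_m/\mathrm{O}_m$,
$\mathrm{GL}_m$ and $\mathrm{GL}_{2m}/\mathrm{Sp}_{2m}$.
\end{Example}

Next we show that, stably, every finite complex occurs as a retract.

\begin{Corollary}\label{Cor.stable}
Let $K$ be a finite simplicial complex with $m$ vertices. There is a free
divisor $\cE$ such that the suspension $\Sigma^{m+3}K$ is a homotopy retract of
both $\cU_0(\cE)$ and $\cM_0(\cE)$. In particular, every finitely generated
abelian group is a direct summand of a homology group of the complement, and of
the Milnor fiber, of a free divisor.
\end{Corollary}

\begin{proof}
We may assume that $K$ is not a simplex. Let $Y\subset\C^m$ be the union of the
subspaces $\{x_i=0:\ i\in I\}$, where $I$ runs over the sets of vertices which
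are not faces of $K$. By Bahri--Bendersky--Cohen--Gitler \cite{BBCG},
\[
\Sigma(\C^m\setminus Y)\ \simeq\ \bigvee_{I\notin K}\Sigma^{|I|+2}K_I ,
\]
where $K_I$ is the full subcomplex on $I$. The complement of the cone
$\cV=Y\times\{0\}$ in $\C^{m+1}$ is the union of $(\C^m\setminus Y)\times\C$ and
$\C^m\times\C^*$. It is therefore homotopy equivalent to the join
$(\C^m\setminus Y)*S^1\simeq\Sigma^2(\C^m\setminus Y)$, which has
$\Sigma^{m+3}K$ as a wedge summand. Now apply Theorem~\ref{MainLocal} to $\cV$.
\end{proof}

Lastly, freeness cannot be read off even from the algebraic structure of the
complement.

\begin{Corollary}
For every $n\ge3$ there are two homogeneous hypersurfaces in $\C^{2n}$ with
isomorphic complements, exactly one of which is a free divisor.
\end{Corollary}

\begin{proof}
Let $f$ be a nondegenerate quadratic form on $\C^n$, and let $F$ and $G$ be as
in the proof of Theorem~\ref{MainGlobal}. The complements of $V(G)$ and of
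$V(f(x)F(z))$ are isomorphic. At a point $(0,z)$ with $F(z)\ne0$, the second
hypersurface is $V(f)\times\C^n$. Its singular set has codimension $n\ge3$ in
$\C^{2n}$, while that of a singular free divisor has codimension two. So it is
not free.
\end{proof}

\begin{Remark}
The free divisors constructed here are reducible, and we do not claim that they
are holonomic. In particular, we do not obtain formulas for singular Milnor
numbers of the kind given in \cite{DP2}. The aspherical factor also depends on
$\cV$. We do not know whether it can always be taken to be a torus, which is the
homotopy type that occurs for the Cholesky-type free divisors in \cite{DP3}.
\end{Remark}

\begin{thebibliography}{BBCG}

\bibitem[Ar]{Ar} M.~Artin, \emph{Comparaison avec la cohomologie classique: cas
d'un pr\'esch\'ema lisse}, SGA~4, Expos\'e XI, Lecture Notes in Math. 305,
Springer, 1973.

\bibitem[BBCG]{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler,
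\emph{The polyhedral product functor: a method of decomposition for moment-angle
complexes, arrangements and related spaces}, Adv. Math. 225 (2010), 1634--1668.

\bibitem[Br]{Br} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire
Bourbaki, Exp.~401, Lecture Notes in Math. 317, Springer, 1973.

\bibitem[BC]{BC} R.-O.~Buchweitz and A.~Conca, \emph{New free divisors from
old}, J. Commut. Algebra 5 (2013), 17--47.

\bibitem[BM]{BM} R.-O.~Buchweitz and D.~Mond, \emph{Linear free divisors and
quiver representations}, in Singularities and Computer Algebra, London Math.
Soc. Lecture Note Ser. 324 (2006), 41--77.

\bibitem[BP]{BP} R.-O.~Buchweitz and B.~Pike, \emph{Lifting free divisors},
Proc. London Math. Soc. 112 (2016), 799--826; arXiv:1310.7873.

\bibitem[DP1]{DP1} J.~Damon and B.~Pike, \emph{Solvable groups, free divisors
and nonisolated matrix singularities I: Towers of free divisors}, Ann. Inst.
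Fourier 65 (2015), 1251--1300.

\bibitem[DP2]{DP2} J.~Damon and B.~Pike, \emph{Solvable groups, free divisors
and nonisolated matrix singularities II: Vanishing topology}, Geom. Topol. 18
(2014), 911--962.

\bibitem[DP3]{DP3} J.~Damon and B.~Pike, \emph{Solvable group representations
and free divisors whose complements are $K(\pi,1)$'s}, Topology Appl. 159
(2012), 437--449; arXiv:1310.8280.

\bibitem[De]{De} P.~Deligne, \emph{Les immeubles des groupes de tresses
g\'en\'eralis\'es}, Invent. Math. 17 (1972), 273--302.

\bibitem[DS]{DS} A.~Dimca and G.~Sticlaru, \emph{On the exponents of free and
nearly free projective plane curves}, arXiv:1511.08938.

\bibitem[ER]{ER} P.~H.~Edelman and V.~Reiner, \emph{Not all free arrangements
are $K(\pi,1)$}, Bull. Amer. Math. Soc. 32 (1995), 61--65.

\bibitem[KZ]{KZ} S.~Kaliman and M.~Zaidenberg, \emph{Affine modifications and
affine hypersurfaces with a very transitive automorphism group}, Transform.
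Groups 4 (1999), 53--95.

\bibitem[Kn]{Kn} H.~Kn\"orrer, \emph{Zum $K(\pi,1)$-Problem f\"ur isolierte
Singularit\"aten von vollst\"andigen Durchschnitten}, Compositio Math. 45
(1982), 333--340.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces},
Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem[Mo]{Mo} T.~Mostowski, \emph{Topological equivalence between analytic
and algebraic sets}, Bull. Polish Acad. Sci. Math. 32 (1984), 393--400.

\bibitem[Re]{Re} \emph{On restrictions of $K(\pi,1)$-arrangements}, preprint,
arXiv:2612.15027.

\bibitem[Sa]{Sa} K.~Saito, \emph{Theory of logarithmic differential forms and
logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980),
265--291.

\bibitem[Va]{Va} J.~Vall\`es, \emph{Free divisors in a pencil of curves},
J. Singul. 11 (2015), 190--197.

\bibitem[Ve]{Ve} J.-L.~Verdier, \emph{Stratifications de Whitney et
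th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

\end{thebibliography}

\end{document}
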